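\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\wh}{{\rm wh}}
\newcommand{\Nm}{\mathbb{N}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}

\title[Metaplectic covers of $\GL_2(F)$ and tori]{Restriction to tori for metaplectic covers of $\GL_2(F)$ of any degree, in every residue characteristic}
\author{Claude}
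\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a $p$-adic field and $\tilde G$ a Kazhdan--Patterson cover of $\GL_2(F)$ of any degree. We prove that the restriction of an irreducible genuine representation of $\tilde G$ to the inverse image of a maximal torus has multiplicities at most those of a principal series, and we compute these multiplicities. For the twofold cover this settles the case $p=2$, left open by Patel and Prasad.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a finite extension of $\mathbb Q_p$, and let $E\subset M_2(F)$ be a quadratic \'etale algebra. By the theorem of Tunnell \cite{Tu} and Saito \cite{Sa}, root numbers decide which characters of $E^\times$ occur in an infinite dimensional irreducible representation of $G=\GL_2(F)$. No character occurs more than once.

Patel and Prasad \cite{PP} took up this problem for the twofold metaplectic cover. Their main theorem says that an irreducible genuine representation $\sigma$ of $\tilde E^\times$ occurs at most $\dim\sigma$ times in an irreducible genuine representation $\pi$. In the essential case, where $\pi$ is supercuspidal and $E$ is a field, they assume that $p$ is odd, since they need the cover to split over maximal compact subgroups. They expected the bound to hold for $p=2$. We know of no later work on this case, or on the corresponding bound for covers of higher degree.

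We remove both restrictions. Let $n\ge2$, assume that $F$ contains the group $\mu_n$ of all $n$-th roots of unity, and let $\tilde G$ be the $n$-fold cover of $G$ defined in \cite{KP84}, with any twisting parameter $c$. The cover of \cite{PP} is the case $n=2$, $c=0$. Call $\sigma$ \emph{compatible} with $\pi$ if the center of $\tilde G$ acts on both by the same character, and put $m(\pi,\sigma)=\dim\Hom_{\tilde E^\times}(\pi,\sigma)$.

\begin{theorem}\label{main}
Let $p$, $n$ and $c$ be arbitrary. Let $\pi$ be an irreducible admissible genuine representation of $\tilde G$, and $\sigma$ a compatible irreducible representation of $\tilde E^\times$. Then
\[
m(\pi,\sigma)\le\begin{cases} n/|n|_F&\text{if $E$ is a field,}\\ n^2/|n|_F&\text{if $E=F\oplus F$.}\end{cases}
\]
Equality holds for all compatible $\sigma$ if and only if $\pi$ is an irreducible principal series representation. If $\gcd(n,4c+1)=1$, in particular if $c=0$ or $n=2$, the right hand side is $\dim\sigma$.
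\end{theorem}

We also determine the multiplicities. Let $\wh(\pi)$ be the dimension of the space of Whittaker functionals of $\pi$, and set
\[
r=\gcd(n,4c+1),\qquad b=\frac{n\,|r|^{1/2}}{r\,|n|},\qquad m_0(\pi)=\frac{\wh(\pi)}{b\,|n|}.
\]
A discrete series representation $\pi$ has a Shimura lift $\tau$ to $G$, which in turn corresponds to a representation $\tau^D$ of $D^\times$, where $D$ is the quaternion division algebra. If $E$ is a field, let $\Sigma$ be the finite set of characters of $E^\times$ which occur in $\tau^D$. The compatible $\sigma$ are then parametrized by characters $\chi_\sigma$ of $E^\times$ (Section \ref{sec:tori}).

\begin{theorem}\label{formula}
Let $\pi$ and $\sigma$ be as in Theorem \ref{main}.
\begin{enumerate}
\item If $E=F\oplus F$, then $m(\pi,\sigma)=n\,m_0(\pi)$.
\item If $E$ is a field with quadratic character $\omega_E$, and $\pi$ is in the discrete series, then
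\[
m(\pi,\sigma)=m_0(\pi)-\sum_{\mu\in\Sigma}\int_{E^\times/F^\times}\frac{\mu(x)}{\chi_\sigma(x)}\,\omega_E\Big(\frac{\tr x}2\Big)^{n-1}\frac{|1-x/\bar x|}{|1-(x/\bar x)^n|}\,dx .
\]
The Haar measure has mass one, and for even $n$ the integrals are regularized as in \S\ref{notation}.
\end{enumerate}
\end{theorem}

The remaining irreducible representations are the complements of discrete series in reducible principal series, so their multiplicities follow by subtraction.

\begin{remark}
For $n=2$, each integral is half of a root number $\epsilon(\mu/\chi_\sigma)=\pm1$. With $d=2/|2|=\dim\sigma$ and $N=\dim\tau^D$, our results read
\[
m(\pi,\sigma)=\frac12\Big(\wh(\pi)-\sum_{\mu\in\Sigma}\epsilon(\mu/\chi_\sigma)\Big),\qquad
\Big|\sum_{\mu\in\Sigma}\epsilon(\mu/\chi_\sigma)\Big|\le\min(N,d),
\]
and $\wh(\pi)=d\pm\max(d-N,0)$.
\end{remark}

\begin{remark}
We work in characteristic zero because we use the Shimura correspondence. Every case excluded from the main theorem of \cite{PP} has characteristic zero. Covers of degree $n>2$ in positive characteristic are not treated here.
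\end{remark}

For a non-split torus the proof has three steps.
\begin{enumerate}
\item We derive Theorem \ref{formula} from the character identity of Flicker and Kazhdan. The formula, an elliptic integral plus a germ at the identity, is modelled on that of Waldspurger \cite{Wa}.
\item We prove the above bound on sums of root numbers. One inequality says that multiplicities are non-negative. The other is difficult when $p=2$ and $E/F$ is ramified. There we show that, outside a fixed neighborhood of the identity, at most three small cosets in $E^\times/F^\times$ contribute, up to translation by the element of order two. Non-negativity for twists of $\sigma$ then bounds these contributions without evaluating them.
\item We deduce the bound for all $n$ from the bound for $n=2$, by a second use of non-negativity.
\end{enumerate}

Section 2 collects the results that we quote, and Section 3 describes the inverse images of tori. Section 4 treats principal series and the split torus. Step (1) is Section 5, step (2) is Sections 6 and 7, and step (3) is Section 8.

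\section{Preliminaries}

\subsection{Notation}\label{notation}
Let $\mathcal O,\p,q,v$ have their usual meaning for $F$, and extend $|\cdot|=q^{-v}$ to $\bar F$. Put $e=v(2)$, $d=2q^e$ and $t_+=\max(t,0)$. Let $B=AU$ be the upper triangular subgroup of $G$, with modulus $\delta_B$, and let $Z=F^\times$ be the center of $G$. For $x\in G$ with eigenvalues $x_1,x_2$, put $\Delta(x)=|x_1-x_2|/|x_1x_2|^{1/2}$.

When $E$ is a field, $\Nm$ is its norm and $\delta\in E^\times$ is an element of trace zero. We put $T=E^\times/F^\times$, and identify it with the norm one group $E^1$ by $x\mapsto u=x/\bar x$. The class of $\delta$, for which $u=-1$, is denoted by $j$. Let $X$ be the character group of $T$. Put
\[
f_n(x)=\omega_E(\tr x/2)^{n-1}\,|1-u|/|1-u^n|,\qquad f=f_2 .
\]
Since $\mu_n\cap E^1\subset\{\pm1\}$, the function $f_n$ is locally constant, except at $j$ when $n$ is even. In that case integrals against $f_n$ are defined by inserting $|1+u|^s$ and continuing to $s=0$. There is no pole, because $\omega_E\ne1$.

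\subsection{Discrete series of $G$}
Let $\tau$ be a discrete series representation of $G$, that is, irreducible and essentially square integrable. Put $N=\dim\tau^D$. Let $\X$ be the set of characters of $E^\times$ extending the central character $\omega_\tau$. The restriction of $\tau^D$ to $E^\times$ is multiplicity free. Its character is therefore $\Theta=\sum_{\mu\in\Sigma}\mu$, and $\Theta_\tau=-\Theta$ on $E^\times\setminus F^\times$. By \cite{Tu,Sa}, the root number of $\tau_E\otimes\mu^{-1}$, where $\tau_E$ is the base change, takes one value on $\Sigma$ and the opposite value on $\X\setminus\Sigma$.

Write $\tau=\tau_0\otimes\varphi$, where $\tau_0$ has the least conductor exponent $c_0$ among its twists. Then $\tau_0\otimes\mu$ has conductor exponent $\max(c_0,2a(\mu))$, where $a(\mu)$ is that of $\mu$. Moreover $N$ is $1$, $2q^{k}$ or $(q+1)q^{k-1}$ according as $c_0$ is $1$, $2k+2$ or $2k+1\geq3$; see \cite{BH}.

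\begin{lemma}\label{splitchar}
For $y\in\mathcal O^\times\setminus\{1\}$ we have $(\Delta\Theta_\tau)(\diag(y,1))=\varphi(y)\,(2-N|1-y|)_+$.
\end{lemma}

\begin{proof}
Assume $\tau=\tau_0$. Let $Y_i$ be the group of characters $\mu$ of $\mathcal O^\times$ with $2a(\mu)\le i$. Consider the vectors fixed by the principal congruence subgroup of a large level $k$. For $\mu\in Y_{2k}$, the $\mu$-eigenspace of $\diag(\mathcal O^\times,1)$ is conjugate to the space of vectors of level $\p^{2k}$ in $\tau\otimes\mu^{-1}$. By \cite{Ca} it has dimension $2k+1-\max(c_0,2a(\mu))$. Hence
\[
\Theta_\tau(\diag(y,1))=\sum_{i=c_0}^{2k}\sum_{\mu\in Y_i}\mu(y)=\sum_{c_0\le i\le 2v(1-y)+1}\#Y_i .
\]
Now $\sum_{i\le 2v(1-y)+1}\#Y_i=2/|1-y|$ and $\sum_{i<c_0}\#Y_i=N$.
\end{proof}

\subsection{The Shimura correspondence}
We regard $\mu_n$ as a subgroup of $\mathbb C^\times$, and a tilde denotes inverse image in $\tilde G$. The center of $\tilde G$ is $\tilde Z_0$, where $Z_0=\{z: z^{4c+1}\in F^{\times n}\}=F^{\times n/r}$. The group $\tilde Z$ commutes with $\widetilde{\SL}_2(F)$. By \cite[Proposition 0.1.5]{KP84}, commutators in $\tilde E^\times$ are given by $n$-th Hilbert symbols:
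\begin{equation}\label{comm}
[x,y]=(x,y)_E^{-1}(\Nm x,\Nm y)_F^{2c+1}=\big(x^{-1}(\Nm x)^{2c+1},y\big)_E .
\end{equation}

For $x\in G$ of non-zero trace, with any lift $\tilde x$, put
\[
x^*=\tilde x^{\,n}\quad(n\text{ odd}),\qquad x^*=(\tr x,-\det x)_2\,\tilde x^{\,n}\quad(n\text{ even}),
\]
where $(\ ,\ )_2$ is the quadratic Hilbert symbol. This is the map of \cite{KP86} and \cite[\S4]{FK} for $\GL_2$. On $A$ it extends to a homomorphism. For $\zeta\in\mu_n$ let $t_\zeta=\diag(\zeta,1)$, so that $t_\zeta^*=\pm1$.

\begin{theorem}[\cite{Fl,FK}; we follow {\cite[\S3.1]{Zo}}]\label{FKthm}
Let $\tilde\omega$ be a genuine character of $\tilde Z_0$, and put $\omega(z)=\tilde\omega(z^*)$. Every character $\omega$ of $F^\times/\mu_n$ arises in this way. There is a bijection $\pi\mapsto\tau$ from the discrete series of $\tilde G$ with central character $\tilde\omega$ to those of $G$ with central character $\omega$, such that for $x^n$ regular
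\[
\Delta(x^n)\Theta_\pi(x^*)=\begin{cases}b\,(\Delta\Theta_\tau)(x)&\text{if $x$ is elliptic,}\\
b\sum_{\zeta\in\mu_n}t_\zeta^*\,(\Delta\Theta_\tau)(xt_\zeta)&\text{if $x\in A$.}\end{cases}
\]
\end{theorem}

For $\pi$ of finite length and $z\in\tilde Z$, let $\ell_\pi(z)$ be the limit of $\Delta(t)\Theta_\pi(zt)$ as $t\to1$ through regular diagonal elements of $\widetilde{\SL}_2(F)$. Rodier's theorem for covers (\cite[\S I.5]{KP84}, \cite{Pa}) gives $\ell_\pi(1)=2\,\wh(\pi)$. As in \cite[\S4]{Zo}, one may let $x\to1$ in Theorem \ref{FKthm}. With Lemma \ref{splitchar} this gives, for $\pi$ in the discrete series,
\begin{equation}\label{mzero}
|n|\,m_0(\pi)=\sum_{\zeta\in\mu_n}t_\zeta^*\varphi(\zeta)\Big(1-\frac{N|1-\zeta|}2\Big)_+\le\sum_{\zeta\in\mu_n}\Big(1-\frac{N|1-\zeta|}2\Big)_+<n .
\end{equation}

\section{Inverse images of the tori}\label{sec:tori}

\begin{lemma}\label{center}
The center of $\tilde E^\times$ is the inverse image of $Z_0E^{\times n}$, and $Z_0\cap E^{\times n}=F^{\times n}$. An irreducible genuine representation of $\tilde E^\times$ is determined by its central character, and its character vanishes off the center. Its dimension is $b$ if $E$ is a field, and $nb$ otherwise. Moreover $[Z:Z_0]=b^2|n|$.
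\end{lemma}

\begin{proof}
By \eqref{comm}, $x$ is central if and only if $x\equiv(\Nm x)^{2c+1}$ modulo $E^{\times n}$. Elements of $Z_0E^{\times n}$ satisfy this. Conversely, if $x$ satisfies it, taking norms shows that $(\Nm x)^{2c+1}\in Z_0$. The group $(Z_0\cap E^{\times n})/F^{\times n}$ is killed by $2$ and by the odd number $r$, so it is trivial.

The rest follows from the Stone--von Neumann theorem (cf.\ \cite[\S4]{PP}). Indeed $[F^\times:F^{\times k}]=k^2/|k|$ for $k\mid n$, and $[E^\times:E^{\times n}]=n^2/|n|^2$ when $E$ is a field.
\end{proof}

\begin{lemma}\label{natural}
Let $E$ be a field. The map $x\mapsto x^\natural=\omega_E(\tr x/2)^{n-1}x^*$ extends to a continuous homomorphism $E^\times\to\tilde E^\times$. It induces an isomorphism of $T$ with the center of $\tilde E^\times$ modulo $\tilde Z_0$.
\end{lemma}

\begin{proof}
The coboundary of $x\mapsto\tilde x^{\,n}$ is $[x,y]^{n(n-1)/2}$. It is trivial for odd $n$, and equals $(x,y)_{2,E}(\Nm x,\Nm y)_{2,F}$ for even $n$.

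Let $\gamma_F(t)$ and $\gamma_E(x)$ be the Weil indices of the quadratic forms $ty^2$ on $F$ and $\tr(xy^2)$ on $E$. After division by their values at $1$, their coboundaries are the quadratic Hilbert symbols. The second form is $\langle\tr x,\ \delta^2\,\Nm x\,\tr x\rangle$. So the function
\[
\omega_E(\tr x/2)(\tr x,-\Nm x)_2=\omega_E(2)(\tr x,-\delta^2\Nm x)_2
\]
is a constant multiple of $\gamma_E(x)/\gamma_F(\Nm x)$. It equals $1$ at $x=1$, and hence has the required coboundary. The last assertion follows from Lemma \ref{center}.
\end{proof}

We put $\chi_\sigma(x)=\sigma(x^\natural)$. If $\pi$ lifts to $\tau$, then $\sigma\mapsto\chi_\sigma$ is a bijection from the representations compatible with $\pi$ onto the characters of $E^\times$ extending $\omega_\tau\omega_E^{n-1}$.

\section{Principal series and the split torus}

For an irreducible genuine representation $\varrho$ of $\tilde A$, let $I(\varrho)$ be the normalized principal series. It has $\wh(I(\varrho))=\dim\varrho=nb$, so $m_0(I(\varrho))=n/|n|$. By Lemma \ref{center}, the character of $\varrho|_{\tilde Z}$ is supported on $\tilde Z_0$. So for any finite dimensional representation $W$ of $\tilde Z$ on which $\tilde Z_0$ acts as it does on $\varrho$,
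\begin{equation}\label{homZ}
\dim\Hom_{\tilde Z}(W,\varrho)=\frac{nb\,\dim W}{[Z:Z_0]}=\frac{n\,\dim W}{b\,|n|}.
\end{equation}

\begin{proposition}\label{ps}
If $E$ is a field, then $m(I(\varrho),\sigma)=n/|n|$ for every compatible $\sigma$.
\end{proposition}

\begin{proof}
As in \cite[\S6]{PP}, the decomposition $G=BE^\times$ gives $I(\varrho)|_{\tilde E^\times}=\Ind_{\tilde Z}^{\tilde E^\times}\varrho$. Apply \eqref{homZ} with $W=\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}(1)]
Following \cite[\S7]{PP}, we use the Kirillov exact sequence of $\tilde A$-modules
\[
0\to\ind_{\tilde Z}^{\tilde A}\pi_{U,\psi}\to\pi\to\pi_U\to0 .
\]
If $\sigma$ is not a constituent of $\pi_U$, then $\Hom(\pi_U,\sigma)$ and ${\rm Ext}^1(\pi_U,\sigma)$ vanish, because the central characters differ. The result then follows from \eqref{homZ}. Conjugation by the Weyl element $w$ shows that $m(\pi,\sigma)=m(\pi,\sigma^w)$. So we may assume that both $\sigma$ and $\sigma^w$ occur in $\pi_U$.

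Write $\sigma=\varrho\delta_B^{1/2}$. Then $\pi$ is a constituent of $I(\varrho)$, and $\sigma^w=\varrho^w\delta_B^{-1/2}$ is one of $\varrho\delta_B^{1/2}$ and $\varrho^w\delta_B^{1/2}$. Hence $\varrho^w=\varrho\delta_B$. Reducibility requires $\varrho^w=\varrho\delta_B^{\pm1/n}$ (\cite[\S I.2]{KP84}, \cite[\S3]{Zo}), and $n\ge2$. Therefore $\pi=I(\varrho)=I(\varrho^w)$.

The orbits of $A$ on $\mathbb P^1(F)$ exhibit $I(\varrho^w)$ as an extension of $\sigma\delta_B\oplus\sigma\delta_B^{-1}$ by $\ind_{\tilde Z}^{\tilde A}\varrho^w$. Now $\sigma$ does not occur in the quotient, and we conclude as before.
\end{proof}

\section{Restriction of discrete series to a non-split torus}

From now on $E$ is a field, unless stated otherwise.

\begin{lemma}\label{germ}
Let $\pi$ be a genuine representation of finite length with a central character, and let $z\in\tilde Z$. For $\phi\in C_c^\infty(F)$ supported near $0$, the operator $\pi(\phi)=\int\phi(y)\pi(\exp y\delta)\,dy$ has finite rank, and
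\[
\tr\big(\pi(z)\pi(\phi)\big)=C\,\ell_\pi(z)\,\phi(0)+C'\int\phi(y)\,dy+C''\int\phi(y)\frac{\omega_E(y)}{|y|}\,dy .
\]
The last integral is regularized by inserting $|y|^s$. The constants do not depend on $\phi$, and $C$ does not depend on $\pi$ or $z$.
\end{lemma}

\begin{proof}
The function $g\mapsto\Theta_\pi(zg)$ is a linear combination of irreducible characters of $\widetilde{\SL}_2(F)$. Its local character expansion \cite[\S4]{Li} is an equality of distributions near $0\in\mathfrak{sl}_2(F)$:
\[
\Theta_\pi(z\exp Y)=C'+\sum_{t\in F^\times/F^{\times2}}C_t\,|t|\int_{F^2}\psi\big(t\det(x,Yx)\big)\,dx .
\]
Taking $Y$ diagonal gives $\ell_\pi(z)=\sum_tC_t$.

Identify $F^2$ with $E$, so that $\det(x,\delta x)=\lambda\Nm x$ for some $\lambda\in F^\times$. Let $\mathfrak k$ be an $E^1$-stable lattice in $\mathfrak{sl}_2(F)$, and let $e_k$ be the projector onto the vectors fixed by $\exp(p^k\mathfrak k)$. For small $Y$ we have $\exp(Y)\exp(p^k\mathfrak k)=\exp(Y+p^k\mathfrak k)$. Since $x\mapsto\hat\phi(t\lambda\Nm x)$ has compact support, for all large $k$ we get
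\[
\tr\big(\pi(z)\pi(\phi)e_k\big)=C'\int\phi+\sum_tC_t\,|t|\int_E\hat\phi(t\lambda\Nm x)\,dx .
\]
Taking $z=1$ and $\pi(\phi)$ the projector onto a character of a small subgroup proves the finiteness of ranks. We may then drop $e_k$.

Finally, $|t|\int_E\hat\phi(t\lambda\Nm x)\,dx$ is a fixed multiple of $\int_F\hat\phi(y)(1+\omega_E(t\lambda y))\,dy$. Fourier inversion and Tate's functional equation complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}(2)]
Put $\chi=\chi_\sigma$. By Lemma \ref{germ}, $x\mapsto\chi(x)^{-1}\pi(x^\natural)$ is an admissible representation of $T$. Let $\mathcal D$ be its distribution character divided by $b$. For $\eta\in X$, the number $\mathcal D(\eta)$ is the multiplicity of the representation with parameter $\chi\eta^{-1}$. We claim that
\begin{equation}\label{dist}
\mathcal D(\phi)=m_0(\pi)\phi(1)-\int_T\phi\,f_n\,\Theta\,\chi^{-1}\qquad(\phi\in C^\infty(T)).
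\end{equation}
By Theorem \ref{FKthm}, this holds on the set where $x^n$ is regular. The complement of that set is $\{1\}$ for odd $n$, and $\{1,j\}$ for even $n$. At each such point $x_0$ apply Lemma \ref{germ} with $z=x_0^\natural$. It shows that $\mathcal D$ differs from the regularized integral by a point mass, whose coefficient is a fixed multiple of $\ell_\pi(x_0^\natural)$.

For even $n$ we have $\delta^n\notin Z_0$. So no element of $\tilde A$ near $\delta^\natural$ is central in $\tilde A$. Genuine class functions vanish on such elements, and hence $\ell_\pi(\delta^\natural)=0$.

At $x_0=1$ the coefficient is a fixed multiple of $m_0(\pi)$. The same argument applies to $I(\varrho)$, for which $\mathcal D(\phi)=\frac n{|n|}\phi(1)$ by Proposition \ref{ps}. So the multiple is $1$. This proves \eqref{dist}, and the theorem is the case $\phi=1$.
\end{proof}

\section{Sums of root numbers}

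For a character $\kappa$ of $E^\times$ extending $\omega_E$, put $\epsilon(\kappa)=2\int_Tf\kappa$. The next lemma is a known identity, cf.\ \cite{Pr}. The function $f$ is essentially the transfer factor of \cite{Sc}.

\begin{lemma}
We have $\epsilon(\kappa)=\epsilon(\frac12,\kappa^{-1},\psi\circ\frac12\tr)/\epsilon(\frac12,\omega_E,\psi)\in\{\pm1\}$.
\end{lemma}

\begin{proof}
The quotient does not depend on $\psi$, which we take unramified. The numerator is Tate's integral $\int_E\kappa(x)|\Nm x|^{s-1/2}\psi(\tr x/2)\,dx$ at $s=0$. Put $x=t(1+y\delta)$ and integrate over $t\in F^\times$ first. This gives $\gamma(0,\omega_E,\psi)\,V\int_Tf\kappa$, where
\[
V=|2\delta|\int_F|1-\delta^2y^2|^{-1}dy .
\]
Now $V=1+q^{-1}$ if $E/F$ is unramified, and $V=2q^{-a(\omega_E)/2}$ otherwise. In both cases $\gamma(0,\omega_E,\psi)V=2\epsilon(\frac12,\omega_E,\psi)$. Finally $\epsilon(\kappa)$ has modulus one, and the substitution $x\mapsto\bar x$ shows that it is real.
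\end{proof}

For a discrete series $\tau$ and a character $\chi$ of $E^\times$ extending $\omega_\tau\omega_E$, put
\[
S(\chi)=S_\tau(\chi)=\sum_{\mu\in\Sigma}\epsilon(\mu/\chi).
\]

\begin{theorem}\label{key}
If $\omega_\tau(-1)=1$, then $|S(\chi)|\le\min(N,d)$.
\end{theorem}

The bound by $N$ is trivial, so suppose $N>d$. Then $\tau$ is the lift of a representation $\pi$ of the twofold cover, and $m_0(\pi)=d/2$ by \eqref{mzero}. By Theorem \ref{formula}, $(d-S(\chi))/2$ is a multiplicity. Thus, for every $N$,
\begin{equation}\label{pos}
S_\tau(\chi)\le d\qquad\text{for all $\chi$, whenever $\omega_\tau(-1)=1$.}
\end{equation}
It remains to prove $S(\chi)\ge-d$.

\begin{proof}[Proof of Theorem \ref{key} when $p$ is odd or $E/F$ is unramified]
It is enough to find $\eta\in X$ with $\epsilon(\kappa)+\epsilon(\kappa\eta)\ge0$ for all $\kappa$. For then $S(\chi)\ge-S(\chi\eta^{-1})\ge-d$.

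Let $E/F$ be ramified and $p$ odd. Take for $\eta$ the unramified quadratic character of $E^\times$. Its kernel in $T$ is the image of the principal units. On these $f=1$, and $\kappa$ descends to a character of the image. So $\epsilon(\kappa)+\epsilon(\kappa\eta)=4\int_{\ker\eta}f\kappa\ge0$.

Let $E/F$ be unramified, and let $\kappa_0$ be the unramified quadratic character of $E^\times$. Then $f\kappa_0=(-1)^e(-q)^{v(1+u)}$. The subgroup $E^1_i=\{u:v(1-u)\ge i\}$ has index $(q+1)q^{i-1}$ for $i\ge1$. Summing a geometric series gives
\[
\epsilon(\kappa_0\lambda)=(-1)^{e+i(\lambda)}\lambda(j)\qquad(\lambda\in X),
\]
where $i(\lambda)$ is the least $i\ge0$ with $\lambda$ trivial on $E_i^1$. Choose $\eta$ with $i(\eta)=e+1$ and $\eta(j)=-1$. If $i(\lambda)=i(\lambda\eta)$, the two signs are opposite. Otherwise, interchanging $\lambda$ and $\lambda\eta$ if necessary, we have $i(\lambda)\le e$ and $i(\lambda\eta)=e+1$. Then $\lambda(j)=1$, and $\epsilon(\kappa_0\lambda\eta)=1$.
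\end{proof}

\section{Ramified tori in residue characteristic two}

In this section $p=2$ and $E/F$ is ramified. Let $\Pi$ be a uniformizer of $E$. Put $t_0=\tr\Pi$ and $\varpi=\Nm\Pi$, and take $\delta=\Pi-t_0/2$. The conductor exponent of $\omega_E$ is $a=v(4\delta^2)\ge2$. Either $a=2v(t_0)\le2e$, or $a=2e+1$ and $v(t_0)>e$.

Choose $\psi$ to be trivial on $\p$, and to be $(-1)^{\Tr_{\mathbb F_q/\mathbb F_2}}$ on $\mathcal O/\p$. Choose $\alpha\in F$ with $\omega_E(1+y)=\psi(\alpha y)$ for $y\in\p^{a-1}$, so that $|\alpha|=q^{a-1}$. In $\bar F$, write $y\approx y'$ if $|y-y'|<|y|$. Note that $-1\approx1$.

\subsection{Cells and coordinates}
Put $T_{-1}=T$. For $i\ge0$, let $T_i$ be the image in $T$ of $1+\p^i\Pi$. It is the image of each of the unit groups $U_E^{2i}$ and $U_E^{2i+1}$, and it has index $2q^i$. Write $T_i^\perp\subset X$ for its annihilator.

A \emph{cell of level} $i\ge-1$ is a non-trivial coset of $T_{i+1}$ in $T_i$. The cells partition $T\setminus\{1\}$. If $y\approx y'\in\mathcal O$, we write $[y]$ for the cell of $1+y'\Pi$. If $|y|>1$ or $y=\infty$, we put $[y]=T\setminus T_0$. The cell of $j$ is
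\[
[2/t_0]=jH,\qquad H=T_{\lfloor e-a/2\rfloor+1}\supset T_e .
\]

Suppose $\eta\in X$ is trivial on $T_{i+1}$ but not on $T_i$, with $i\ge0$. Then $\eta(1+y\Pi)=\psi(\xi y)$ for $y\in\p^i$, where $|\xi|=q^i$. We call any such $\xi\in F$ a \emph{leading coefficient} of $\eta$. If $\eta$ is trivial on $T_0$, its leading coefficients are by definition the elements of $\p$.

A \emph{coordinate} on $\X$ is a map $\xi:\X\to F$ such that $\xi(\mu)-\xi(\mu')$ is always a leading coefficient of $\mu/\mu'$. A coordinate on a finite subset extends to $\X$, one element at a time. Indeed, given a new $\mu$, choose an old $\mu'$ with $\mu/\mu'$ of least conductor, and add to $\xi(\mu')$ a leading coefficient of $\mu/\mu'$.

\subsection{Localization of the root numbers}
Fix a coordinate $\xi$, and a character $\chi$ extending $\omega_\tau\omega_E$. The \emph{core} of $\chi$ is the set of $\mu\in\X$ with $\mu/\chi$ trivial on $U_E^{2a-1}$. It is a coset of $T_{a-1}^\perp$. If $\nu_1$ is the coordinate of one of its elements, it is given by $|\xi(\mu)-\nu_1|<|\alpha|$.

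It is convenient to move the center $\nu_1$ off $F$. Put $\nu=\nu_1+\zeta\alpha\sqrt\varpi$, where $\zeta\notin F$ is a root of unity of odd order. Then
\begin{equation}\label{generic}
|y-\nu|=\max\big(|y-\nu_1|,\ q^{-1/2}|\alpha|\big)\qquad\text{whenever }[F(y):F]\le2 .
\end{equation}
For $\mu\in\X$ we write
\[
z=\xi(\mu)-\nu,\qquad J_\mu(C)=\int_Cf\mu\chi^{-1}.
\]

\begin{lemma}\label{A}
\begin{enumerate}
\item For a cell $C$, we have $J_\mu(jC)=0$ unless $C=[\alpha/z]$.
\item There is $\mu_0\in\X$ with $f\mu_0\chi^{-1}=|2|^{-1}$ on $T_e$. Put $\nu_0=\xi(\mu_0)$, $z_0=\nu_0-\nu$ and $L=|z_0|$. Then $L=|\alpha\delta|$.
\item Let $C$ be a cell of level less than $e$ with $J_\mu(C)\ne0$. If $|z|>L$, then $C=jH$. If $|z|\le L$, then $C\neq jH$ and
\[
C=[M(z)],\qquad M(z)=\frac{z_0(z-z_0)}{\alpha\delta^2z}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\kappa=\mu/\chi$.

(1) Let $C$ have level $i\ge0$. Up to a constant, $J_\mu(jC)$ is the integral of $\omega_E(y)\kappa(1+y\Pi)$ over $\{y:[y]=C\}$. Put $z_1=\xi(\mu)-\nu_1$ and $k=\max(a-1,-v(z_1)-i)$. Replacing $y$ by $y(1+t)$, with $t\in\p^k$, multiplies the integrand by
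\[
\omega_E(1+t)\,\kappa\Big(1+\frac{ty\Pi}{1+y\Pi}\Big)=\psi\big((\alpha+z_1y)t\big).
\]
This character of $t$ depends only on $C$. It is trivial only if $z_1y\approx\alpha$, and then $z\approx z_1$.

For $C=T\setminus T_0$, the integral is a multiple of $\int_\p\kappa(y+\Pi)\,dy$. If $|z_1|\ge|\alpha|$, translation by $t\in\p^{1-v(z_1)}$ multiplies the integrand by the non-trivial character $\kappa(1+t/\Pi)$. So the integral vanishes unless $\mu$ is in the core, that is, unless $|\alpha/z|>1$.

(2) and (3). Elements of $H$ can be written as $x=1+y\delta\in[y]$. The function $\phi=|2|f\kappa$ on $T$ takes the value $\kappa(1+y\delta)$ at $x$. Hence
\[
\phi(xx')=\phi(x)\phi(x')\,\omega_E(1+yy'\delta^2).
\]
Since $v(\delta^2)=a-2e$, the function $\phi$ is a character on $T_e$. This gives $\mu_0$, and $\phi=\mu/\mu_0$ on $T_e$.

Let $C=[y]\subset H$ have level $i<e$. Translation by $x'\in T_{2e-1-i}$ multiplies $\phi|_C$ by $(\mu/\mu_0)(x')\psi(\alpha\delta^2yy')$. Hence
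\begin{equation}\label{inH}
J_\mu(C)\ne0\quad\Longrightarrow\quad z-z_0\approx\alpha\delta^2y .
\end{equation}
In particular $J_{\mu_0}(H)=J_{\mu_0}(T_e)\ne0$, so $[\alpha/z_0]=jH$ by (1). For even $a$ this says $z_0\approx\alpha t_0/2$, so that $z_0^2\approx\alpha^2\delta^2$. For odd $a$ it says $L=q^{-1/2}|\alpha|$. In both cases $L=|\alpha\delta|$, and $[\alpha/z]\subset H$ if and only if $|z|>L$.

For $C\subset H$, \eqref{inH} now forces $z\approx z_0$ and $C=[M(z)]$. For $C=jH$, (1) forces $|z|>L$. Any other cell occurs only for even $a$. Then $jC$ is a cell outside $H$, and (1) gives $|z|\le L$ and $C=j[\alpha/z]=[\alpha/z_0-\alpha/z]=[M(z)]$.
\end{proof}

By (1), $\epsilon(\mu/\chi)=2J_\mu(j[\alpha/z])$. Two consequences will be used. For fixed $\eta\in X$,
\begin{equation}\label{stable}
\epsilon(\mu\eta/\chi)=\eta(j)\,\epsilon(\mu/\chi)\quad\text{for all but finitely many }\mu .
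\end{equation}
For the non-trivial character $\eta_0$ of $T/T_0$,
\begin{equation}\label{core}
\epsilon(\mu\eta_0/\chi)=-\eta_0(j)\,\epsilon(\mu/\chi)\iff\mu\text{ lies in the core of }\chi .
\end{equation}

\subsection{Localization of the character of $\tau^D$}
Let $\PP$ be the maximal ideal of the maximal order of $D$, and let $v_D$ be the valuation with $v_D(\Pi)=1$. We also write $\tr$ and $\Nm$ for the reduced trace and norm. The \emph{level} of $\tau^D$ is the least $k\geq 0$ such that $1+\PP^{k+1}$ acts trivially.

\begin{lemma}\label{B}
Suppose that $\tau^D$ has odd level $2l-1\ge3$. There are a coordinate $\xi$ on $\X$, an element $\gamma\in F$ with $|\gamma|=q^{l-1}$, and a polynomial $Q(t)=(t-\lambda_1)(t-\lambda_2)\in F[t]$ with the following properties, where $R=|\gamma/\alpha|$.
\begin{enumerate}
\item On a cell $C$ of level at most $l-2$, the function $\Theta$ is the sum of those $\mu\in\Sigma$ for which $[\gamma/Q(\xi(\mu))]=C$.
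\item Let $\mu\in\X$ and $0\le i\le l-1$. If $|Q(\xi(\mu))|<q^i|\gamma|$, then exactly half of the coset $\mu T_i^\perp$ lies in $\Sigma$.
\item Either $Q$ is irreducible and $|Q|\ge R^2$ on $F$, or $Q$ is split and $|\lambda_1-\lambda_2|=R$. If $Q$ is split and $R\ge|\alpha|$, then $\tau\cong\tau\otimes\omega_E$, and $\lambda_1,\lambda_2$ are values of $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We recall the structure of $\tau^D$ from \cite[\S\S54, 56]{BH}. There is a conjugacy class $\Omega\subset D$ of elements of valuation $1-2l$, such that $\tau^D$ is a direct sum of lines $V_\beta$ indexed by $\Omega$ modulo $\PP^{1-l}$. We have $gV_\beta=V_{g\beta g^{-1}}$. The stabilizer $F[\beta]^\times(1+\PP^l)$ of $V_\beta$ acts by a character $\Lambda_\beta$, and $\Lambda_\beta(1+Y)=\psi(\tr\beta Y)$ for $Y\in\PP^l$.

\emph{Step 1: the polynomial.} Let $t_1$ and $n_1$ be the trace and norm of the elements of $\Omega$. Choose $\gamma\in F$ with $\gamma^2\approx\varpi n_1$, and put
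\[
Q(t)=t^2-t_0t_1t+\varpi t_1^2+4\delta^2n_1,\qquad t(\beta)=\tr(\Pi\beta),\qquad Q_\beta=Q(t(\beta)).
\]
Since $|t_1|\le|\gamma|$, we have $|\lambda_k|<|\gamma|$. For $t,t'\in F$ with $|t|\le|\gamma|$ and $|t'-t|<|\gamma|$, we also have
\begin{equation}\label{lip}
|Q(t')-Q(t)|\le q^{-1}|\gamma|\,|t'-t| .
\end{equation}

For $t\in F$, the element $y_t=(t-t_1\bar\Pi)/2\delta$ of $E$ has trace $t_1$, and
\[
Q(t)=4\delta^2(n_1-\Nm y_t),\qquad Q'(t)=2\delta(y_t-\bar y_t).
\]
The orthogonal projection of $\beta$ to $E$ is $y_{t(\beta)}$. Hence $Q_\beta=-\Nm[\Pi,\beta]$, where brackets with two entries now denote the additive commutator.

If $|Q(t)|<R^2$, then $v_D(y_t)=1-2l$, and so $|Q'(t)|=R$. By Hensel's lemma this gives the first assertion of (3). If $Q$ is split, then $\beta_k=y_{\lambda_k}$ lies in $\Omega\cap E$, and $t(\beta_k)=\lambda_k$. If moreover $R\ge|\alpha|$, that is $l\ge2a-1$, then $\omega_E\circ\Nm$ is trivial on the inducing subgroup $E^\times(1+\PP^l)$. Hence $\tau\cong\tau\otimes\omega_E$.

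The residue of $\Pi\beta/\gamma$ has norm one in $\mathbb F_{q^2}$. Each of the $q+1$ possible residues occurs for $q^{l-1}$ of the lines. Since $p=2$,
\begin{equation}\label{residue}
\Pi\beta/\gamma\in1+\PP\iff|t(\beta)|<|\gamma|\iff|Q_\beta|<|\gamma|^2 .
\end{equation}

\emph{Step 2: traces.} The line $V_\beta$ determines $[\Pi,\beta]$ modulo $\PP^{2-l}$. So the cell $[\gamma/Q_\beta]$ depends only on $V_\beta$, and it is constant on $E^\times$-orbits. We claim that if $x$ lies in a cell $C$ of level at most $l-2$, the lines with $[\gamma/Q_\beta]\ne C$ contribute zero to $\Theta(x)$.

If $C=T\setminus T_0$, then $x$ stabilizes $V_\beta$ only when $[\Pi,\beta]\in\PP^{2-l}$, that is, when $|Q_\beta|<|\gamma|$. The claim follows.

Now let $x=1+y\Pi$ with $0\le i=v(y)\le l-2$, and suppose that $x$ stabilizes $V_\beta$. Put
\[
s=\max\big(l-1-i,\ -2i-v(Q_\beta)\big)\ge1 .
\]
Let $g=1+Y$ with $Y=\Pi^s\zeta\in\PP^s$, and let $\beta'=g\beta g^{-1}$. Then
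\[
g^{-1}xg=x\big(1+yx^{-1}g^{-1}[\Pi,Y]\big)\in x(1+\PP^l),\qquad t(\beta')-t(\beta)=\tr(\beta g^{-1}[\Pi,Y]).
\]
Expand $g^{-1}=1-Y+\cdots$, and use $\tr(\beta x^{-1}[\Pi,Y])=-\tr([\Pi,\beta]x^{-1}Y)$. By the choice of $s$, both $y[\Pi,\beta]Y$ and $y\beta Y[\Pi,Y]$ are integral. So the factor $x^{-1}$ and the higher terms can be dropped, and we obtain
\begin{align}
\Lambda_{\beta'}(x)&=\Lambda_\beta(x)\,\psi\big(y(t(\beta')-t(\beta))\big),\label{var1}\\
y(t(\beta')-t(\beta))&\equiv\Tr(\vartheta\zeta)+y\gamma\varpi^s(\Tr\zeta)^2\pmod\p .\label{var2}
\end{align}
Here $\Tr$ is the trace from $\mathbb F_{q^2}$ to $\mathbb F_q$, and $\vartheta$ is the residue of $y[\Pi,\beta]\Pi^s$. The quadratic term is non-zero only for $s=l-1-i$. In that case it is computed from \eqref{residue} and from $[\Pi,Y]\equiv\Pi^{s+1}\Tr\zeta$ modulo $\PP^{s+2}$.

Let $\vartheta'\in\mathbb F_q$ be the square root of the residue of $y\gamma\varpi^s$. The multiplier in \eqref{var1} is the additive character $\psi(\Tr((\vartheta+\vartheta')\zeta))$ of $\zeta$. By the choice of $s$, the elements $\vartheta$ and $\vartheta'$ are not both zero. If they are equal, taking norms gives $yQ_\beta\approx\gamma$. So if $[\gamma/Q_\beta]\ne[y]$, the $(1+\PP^s)$-orbit of $V_\beta$ contributes zero.

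By \eqref{lip} and \eqref{var2}, $|Q_{\beta'}-Q_\beta|<|\gamma/y|$. So both $s$ and the condition $[\gamma/Q_\beta]\ne[y]$ are constant on the orbit. These orbits therefore partition the lines in question, and the claim is proved.

\emph{Step 3: the coordinate.} Each $\mu\in\Sigma$ occurs in the span of exactly one $E^\times$-orbit of lines. Choose $\beta\in\Omega$ with $V_\beta$ in that orbit, and put $t_\mu=t(\beta)$. Then $\mu=\Lambda_\beta$ on the stabilizer of $V_\beta$ in $E^\times$. In particular $\mu(1+y\Pi)=\psi(t_\mu y)$ for $v(y)\ge i_0=\lfloor l/2\rfloor$. Thus $\mu\mapsto t_\mu$ is a coordinate on any set of representatives for $\Sigma$ modulo $T_{i_0}^\perp$. Extend it to a coordinate $\xi$ on $\X$. Then
\[
|\xi(\mu)-t_\mu|^2<|\gamma|\qquad(\mu\in\Sigma).
\]
To deduce (1) from Step 2, we must show that $[\gamma/Q(\xi(\mu))]=[\gamma/Q(t_\mu)]$.

Suppose that $Q$ is irreducible, or that $R<|\alpha|$, so that $R^2<|\gamma|$. Then the two numbers $|t_\mu-\lambda_k|^2$ are either equal or both less than $|\gamma|$, and the assertion follows.

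Suppose that $Q$ is split and $R^2\ge|\gamma|$. We include $\Lambda_k=\Lambda_{\beta_k}|_{E^\times}$ among the representatives, with $\xi(\Lambda_k)=t_{\Lambda_k}=\lambda_k$. It suffices to show that $\xi(\mu)-\lambda_k\approx t_\mu-\lambda_k$ for $\mu\ne\Lambda_k$. This is clear if $|t_\mu-\lambda_k|\ge R$.

Otherwise, \eqref{residue} shows that $\beta=g\beta_kg^{-1}$ with $g=1+\Pi^s\zeta$, $\zeta$ integral and $s\ge1$. Take $s$ maximal. Then $s\le l-1$, because $\mu\ne\Lambda_k$. Also $\Tr\zeta\ne0$, since otherwise we could increase $s$ by multiplying $g$ by an element of $E^\times$. Apply \eqref{var1} and \eqref{var2} at $\beta_k$, with $i=l-1-s$. They show that $t_\mu-\lambda_k$ is a leading coefficient of $\mu/\Lambda_k$ of absolute value $q^i$. This proves (1) and (3).

\emph{Step 4: proof of (2).} The proportion in question is $\int_{T_i}\Theta\mu^{-1}$. The hypothesis gives $|\xi(\mu)|<|\gamma|$. So by \eqref{residue}, the subgroup $T_{l-1}$ contributes $q^{l-1}/2q^{l-1}=1/2$.

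Suppose that a cell of level $k$, with $i\le k\le l-2$, also contributed. By (1) there would be $\mu'\in\mu T_{k+1}^\perp$ with $|Q(\xi(\mu'))|=q^k|\gamma|$. As $|\xi(\mu')-\xi(\mu)|\le q^k$, this contradicts \eqref{lip}.
\end{proof}

\subsection{A symmetry in the dihedral case}
We shall deduce Theorem \ref{key} from the following statement, which has no condition on $\omega_\tau(-1)$.

\begin{proposition}\label{P}
Let $\tau$ be supercuspidal, let $\chi$ extend $\omega_\tau\omega_E$, and let $\varsigma=\pm1$. For $\eta\in X$ put
\[
P(\eta)=d+\varsigma\big(d-2S_\tau(\chi\eta^{-1})\big).
\]
Assume that $P(\eta)\ge0$ whenever $\eta(j)=1$. If the parameter of $\tau$ restricts to $\theta_1\oplus\theta_2$ over $E$, assume also that each $\chi/\theta_k$ has conductor at least that of $\theta_1/\theta_2$. Then $P(1)\le4d$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{key}, given Proposition \ref{P}]
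We must show that $2d-2S(\chi)\le4d$, and we may assume $\tau$ supercuspidal. If the parameter of $\tau$ remains irreducible over $E$, take $\varsigma=1$ and use \eqref{pos}.

For the other case, let $\theta_1,\theta_2,\theta_3$ be any characters of $E^\times$ with the same restriction to $F^\times$, and put
\[
\Phi=\sum_\mu\epsilon(\mu/\theta_1)\,\epsilon(\mu/\theta_2)\,\epsilon(\mu/\theta_3).
\]
The sum is over the characters extending $\theta_1|_{F^\times}\omega_E$ whose conductor is below a large bound. It is symmetric in the $\theta_k$, and unchanged by a common twist. Fourier inversion at $1\in T$ gives $\sum_\mu\epsilon(\mu/\theta_3)=2f(1)=d$. So $\Phi=d$ if $\theta_1=\theta_2$.

If $\theta_1\ne\theta_2$, then by Hilbert's Theorem 90 a common twist makes them Galois conjugate. They then come from a supercuspidal $\tau'$ with $\omega_{\tau'}(-1)=\omega_E(-1)(\theta_1/\theta_2)(j)$. By the Tunnell--Saito theorem and \eqref{stable}, the sign $(\theta_1/\theta_2)(j)\epsilon(\mu/\theta_1)\epsilon(\mu/\theta_2)$ is $-1$ exactly when $\mu$ occurs in $\tau'^D$. Hence
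\begin{equation}\label{Phi}
d-2S_{\tau'}(\theta_3)=(\theta_1/\theta_2)(j)\,\Phi .
\end{equation}

Now let $\theta_1,\theta_2$ come from the given $\tau$, and let $\theta_3=\chi$. Then
\[
2d-2S(\chi)=d+(\theta_1/\theta_2)(j)\,\Phi .
\]
By \eqref{pos} and \eqref{Phi}, the right hand side stays non-negative when any one $\theta_k$ is multiplied by an $\eta\in X$ with $\eta(j)=1$. Renumber the three characters so that $\theta_1/\theta_2$ has the least conductor among the three quotients. If $\theta_1=\theta_2$, then $\Phi=d$ and we are done. Otherwise apply Proposition \ref{P} to the new pair $(\tau',\theta_3)$, with the sign $\varsigma$ given by \eqref{Phi}.
\end{proof}

\subsection{Proof of Proposition \ref{P}}
The numbers $P(\eta)$ are the values on characters of the distribution
\[
P(\phi)=(1+\varsigma)\,d\,\phi(1)-4\varsigma\int_T\phi\,f\,\Theta\,\chi^{-1}.
\]
Let $i\ge e$ and $\eta\in X$. By Lemma \ref{A}(2), $P(\eta\one_{T_i})=d+\varsigma d(1-2\vartheta)$, where $\vartheta$ is the proportion of $\mu_0\eta^{-1}T_i^\perp$ which lies in $\Sigma$. Hence
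\begin{equation}\label{flat}
0\le P(\eta\one_{T_i})\le2d\qquad(i\ge e).
\end{equation}

If $N\le d$, the proposition follows from $|S|\le N$. Assume $N>d$, and twist $\tau$ and $\chi$ so that $\tau=\tau_0$. If $\tau^D$ has even level $2k$, then $N=2q^k$ with $k>e$. The set $\Sigma$ lies in one coset of $T_k^\perp$, and fills it by counting. So $\Theta$ vanishes outside $T_k$, and $P(1)=P(\one_{T_e})\le2d$.

We may therefore assume that the level is $2l-1$. Then $N>d$ gives $l\ge e+1$. We use the notation of Lemmas \ref{A} and \ref{B}, with the coordinate of Lemma \ref{B}, and from now on we put
\[
z_1=\lambda_1-\nu,\qquad z_2=\lambda_2-\nu,\qquad y_0=\gamma/Q(\nu_0).
\]
By Lemma \ref{B}(2),
\begin{equation}\label{half}
P(\one_{T_e})=d\qquad\text{if }v(y_0)<e .
\end{equation}

\begin{lemma}\label{rho}
We have $|z_1|=|z_2|\ge R$.
\end{lemma}

\begin{proof}
If $Q$ is irreducible or $R<|\alpha|$, this follows from \eqref{generic} and Lemma \ref{B}(3).

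Otherwise $\tau$ comes from a pair $\theta_1,\theta_2$, and $\lambda_k=\xi(\Lambda_k)$ for some $\Lambda_k\in\X$. By Lemma \ref{B}(2) with $i=0$, exactly one of $\Lambda_k$ and $\Lambda_k\eta_0$ lies in $\Sigma$. By the Tunnell--Saito theorem and \eqref{core}, $\Lambda_k$ lies in the core of $\theta_1$ or of $\theta_2$. As $|\lambda_1-\lambda_2|=R\ge|\alpha|$, no core contains both. So we may assume that $\Lambda_k$ lies in the core of $\theta_k$. The hypothesis on conductors now gives $|\nu_1-\lambda_k|\ge R$ for $k=1,2$, and the lemma follows.
\end{proof}

Let $\mathcal C$ be the set of the following cells, where $\mu$ runs over $\Sigma$ and $Q$ stands for $Q(\xi(\mu))=(z-z_1)(z-z_2)$:
\begin{itemize}
\item \emph{first kind:} the cells $[M(z)]$ of level less than $e$, where $|z|\le L$ and $[M(z)]=[\gamma/Q]$;
\item \emph{second kind:} the cells $[\alpha/z]\subset H$, where $|z|>L$ and $[\gamma/Q]=jH$.
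\end{itemize}
None of them is $jH$. Decompose $T\setminus T_e$ into cells, and decompose $jH\setminus\{j\}$ further into the sets $jC$, for cells $C\subset H$. By Lemma \ref{B}(1) and Lemma \ref{A}, $P$ gives mass zero to all these pieces, except for cells of the first kind and for the $jC$ with $C$ of the second kind.

So there are numbers $P_C$ with the following property. For every $i\ge-1$, and every $\eta\in X$ trivial on $j$ and on $T_{i+1}$,
\begin{equation}\label{mart}
0\le P(\eta\one_{\langle j\rangle T_i})=P(\eta\one_{T_{\max(i,e)}})+\sum_{C\in\mathcal C,\ C\subset T_i}\eta(C)P_C .
\end{equation}
The inequality holds because $\eta\one_{\langle j\rangle T_i}$ is an average of characters trivial on $j$.

\begin{lemma}\label{count}
If $v(y_0)\ge e$, then $\mathcal C$ has at most two cells, and they have the same level. If $v(y_0)<e$, then $\mathcal C$ has at most three cells; they have at most two different levels, both less than $e$.
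\end{lemma}

\begin{proof}
Put $\rho=|z_1|=|z_2|\ge R$. A cell of the second kind requires $|Q|\le RL$. Indeed $|Q|=|\gamma t_0/2|=RL$ if $a$ is even, and $|Q|\le|\gamma|/q<RL$ if $a$ is odd.

\emph{Case $\rho>L$.} If $|z|\le L$, then $Q\approx z_1z_2\approx Q(\nu_0)$. So the only possible cell of the first kind is $[y_0]$. For the second kind, $|Q|<\rho^2$ forces $z\approx z_1$ or $z\approx z_2$. This gives at most two cells, of equal level. Their level is at most $v(y_0)$, since $|y_0|=R|\alpha|/\rho^2\le|\alpha|/\rho$.

From now on let $\rho\le L$. There is no cell of the second kind, since $|z|>L$ gives $|Q|=|z|^2>RL$.

Consider $\mu$ with $|z|<L$. Then $a$ is even and $M(z)\approx\alpha/z$. If $|z|\ne\rho$, then $\max(|z|,\rho)\ge|\alpha|$ by \eqref{generic}. In that case $|\gamma/Q|=R|\alpha|/\max(|z|,\rho)^2$ is at most $1$ and less than $|\alpha/z|$, so $\mu$ gives no cell. Thus we need only consider $|z|=\rho$ and $|z|=L$.

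\emph{Case $\rho<L$.} Here $a$ is even, so $L\ge|\alpha|$. If $|z|=L$, then $|\gamma/Q|=R|\alpha|/L^2<1$ and $|M(z)|=|\alpha||z-z_0|/L^2$. Equality of the cells forces $z\approx z_0$, and the cell is $[y_0]$.

The cells with $|z|=\rho$ all have the same level. If that level is $-1$, there is only one. Otherwise $(z-z_1)(z-z_2)\approx(\gamma/\alpha)z$. So the residue of $z/z_1$ satisfies a fixed monic quadratic equation, and there are at most two such cells.

\emph{Case $\rho=L$.} Now $|z|=L$, and $|M(z)|\le1$. (For odd $a$, use $|z-z_0|\le|\alpha|/q$.) Put $s=z-z_0$ and $s_k=z_k-z_0=\lambda_k-\nu_0$. The condition for a cell is
\[
s(s-s_1)(s-s_2)\approx\gamma\alpha\delta^2(1+s/z_0).
\]
The right hand side has absolute value $\rho_0^3$, where $\rho_0=(RL^2)^{1/3}$ lies between $R$ and $L$.

Suppose that $|s_1|,|s_2|\le\rho_0$. Then $|s|=\rho_0$. After scaling, the residue of $s$ satisfies a fixed monic cubic equation, and it determines the cell. So there are at most three cells, all with $|M(z)|=|\gamma|/\rho_0^2\le|y_0|$. They have the same level, and if there is one, then $v(y_0)<e$.

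Otherwise $|s_1|=|s_2|>\rho_0$, by Lemma \ref{B}(3). If $|s|<|s_1|$, then $Q\approx Q(\nu_0)$ and the cell is $[y_0]$. If not, then $s\approx s_1$ or $s\approx s_2$, which gives at most two cells, of equal level.
\end{proof}

We can now finish the proof of Proposition \ref{P}. A cell of $\mathcal C$ of level $i$ is a non-zero element of the $\mathbb F_2$-vector space $\langle j\rangle T_i/\langle j\rangle T_{i+1}$. So for any one or two such cells, there is an $\eta$ as in \eqref{mart} which equals $-1$ on them.

Suppose $v(y_0)\ge e$. By Lemma \ref{count} we can choose $\eta$ to be $-1$ on all the cells of $\mathcal C$. Then \eqref{mart} and \eqref{flat} give $\sum_CP_C\le2d$. Hence
\[
P(1)=P(\one_{T_e})+\sum_CP_C\le4d .
\]

Suppose $v(y_0)<e$, and put $P_i=P(\one_{\langle j\rangle T_i})$. Then $P_{-1}=P(1)$, and $P_e=d$ by \eqref{half} and Lemma \ref{count}. For $i<e$, \eqref{mart} says that
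\[
\eta\longmapsto P_{i+1}+\sum_{C\in\mathcal C\text{ of level }i}\eta(C)P_C
\]
is a non-negative function with mean $P_{i+1}$, whose value at $\eta=1$ is $P_i$. If there is no cell of level $i$, then $P_i=P_{i+1}$. If there are one or two, the above choice of $\eta$ gives $P_i\le2P_{i+1}$. If there are three, then $P_i\le4P_{i+1}$, since each Fourier coefficient of a non-negative function is bounded by its mean. By Lemma \ref{count}, the product of these factors is at most $4$. So $P(1)\le4d$.

This proves Proposition \ref{P}, and with it Theorem \ref{key}.\qed

\section{Proof of the main theorem}

\begin{proposition}\label{ds}
If $E$ is a field and $\pi$ is in the discrete series, then $m(\pi,\sigma)\le n/|n|$.
\end{proposition}

\begin{proof}
Put $m=m(\pi,\sigma)$, $m_0=m_0(\pi)$ and $\chi=\chi_\sigma$. For $u\in E^1$ and $\zeta\in\mu_n$ we have $|u-\zeta|=|\bar u-\zeta|=|u-\zeta^{-1}|$. Hence
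\begin{equation}\label{distance}
|u-\zeta|\ge|1-\zeta^2| .
\end{equation}
If $\zeta$ has odd order, it follows that $|u-\zeta|=\max(|1-u|,|1-\zeta|)$.

Write $n=2^sn'$ with $n'$ odd. Then $f_{n'}=\prod_{\zeta\in\mu_{n'}\setminus\{1\}}|u-\zeta|^{-1}$ is a positive non-increasing function of $|1-u|$. Such a function is a positive combination of characteristic functions of open subgroups. It is therefore positive definite, that is, its Fourier coefficients are non-negative.

\emph{Odd $n$.} By Theorem \ref{formula} and \eqref{mzero}, we get $m\le m_0<n/|n|$.

\emph{Even $n$.} Put $I(\phi)=\int_T\phi f\Theta\chi^{-1}$. Then $m=m_0-I(h)$, where
\[
h(u)=\frac{|1-u^2|}{|1-u^n|}=f_{n'}(u^{2^s})\prod_{\zeta\in\mu_{2^s}\setminus\{\pm1\}}|u-\zeta|^{-1},\qquad h(1)=\frac{|2|}{|n|}.
\]
Since $\omega_\tau(-1)=1$, Theorem \ref{key} gives $|I(\eta)|\le\frac12\min(N,d)$ for all $\eta\in X$. So for every positive definite $\phi\in C^\infty(T)$ with $\phi(1)=|2|/|n|$,
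\begin{equation}\label{pd}
|I(\phi)|\le K:=\frac1{|n|}\min\Big(1,\frac{N|2|}2\Big).
\end{equation}
The number $|n|K$ and the term $\zeta=-1$ of the upper bound in \eqref{mzero} add up to $1$. Thus $m_0+K\le n/|n|$. If $p$ is odd or $s=1$, then $h=f_{n'}(u^{2^s})$ by \eqref{distance}. This is positive definite, and we are done.

\emph{The case $p=2$, $s\ge2$.} Now $f_{n'}=1$. For $2\le k\le s$, let $\zeta_k$ have order $2^k$, and put $c_k=|1-\zeta_k|=|2|^{2^{1-k}}$. Two roots of unity of order $2^k$ are at distance at most $c_k^2$, while $|u-\zeta_k|\ge c_k^2$ by \eqref{distance}. Hence $h=\prod_k|u-\zeta_k|^{-2^{k-1}}$. Write
\[
h=h_1+h_2+\dots+h_s,\qquad h_1=\prod_{k=2}^s\max(|1-u|,c_k)^{-2^{k-1}},
\]
where for $k\ge2$ the function $h_k$ is supported on $B_k=\{u:|u-\zeta_k|<c_k\}$, and $0\le h_k\le h$. The function $h_1$ is positive definite, with $h_1(1)=|2|/|n|$. The numbers $I(h_k)$ are real, as $h_k(u^{-1})=h_k(u)$. Put
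\[
W_k=m_0+K+\sum_{i=2}^k|I(h_i)|\qquad(1\le k\le s),
\]
so that $m\le W_s$. We bound $|I(h_k)|$ in two ways.

First, on $B_k$ we have
\[
|f|\,h=\frac{c_k|2|^{k-1}}{|n|}\,|u-\zeta_k|^{-2^{k-1}}\le\frac{c_k^5\,|2|^{k-3}}{|n|}\,|u-\zeta_k|^{-2}.
\]
For $u=(1+y\delta)/(1-y\delta)$, the Haar measure is proportional to $dy/|1-\delta^2y^2|$, and
\[
|u-\zeta_k|^2=|(1-\zeta_k)^2-(1+\zeta_k)^2\delta^2y^2|\,/\,|1-\delta^2y^2| .
\]
Rescaling $y$ gives $\int_{E^1}|u-\zeta_k|^{-2}du=c_k^{-2}$. Since $|\Theta\chi^{-1}|\le N$ and $c_k^2|2|^{k-3}\le1$, we obtain
\begin{equation}\label{small}
|I(h_k)|\le\frac{Nc_k}{|n|}\le\frac{2^{k-1}}{|n|}\cdot\frac{Nc_k}2 .
\end{equation}

Second, suppose that $B_k$ is not empty. It is then an element of order two in the quotient of $T'=\{u:|1-u|\le c_k\}$ by $T''=\{u:|1-u|<c_k\}$. Let $\eta\in X$ be trivial on $T''$; both values $\eta(B_k)=\pm1$ occur. The number $\mathcal D(\eta\one_{T'})$ is an average of multiplicities. So by \eqref{dist} and \eqref{pd},
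\[
0\le m_0-I(\eta\one_{T'}h_1)-\sum_{i=2}^{k-1}I(h_i)-\eta(B_k)I(h_k)\le W_{k-1}-\eta(B_k)I(h_k).
\]
Therefore $|I(h_k)|\le W_{k-1}$, that is, $W_k\le2W_{k-1}$. This also holds when $B_k$ is empty.

Let $k_0$ be the largest $k\in[2,s]$ with $Nc_k<2$, or $k_0=1$ if there is none. There are $2^{k-1}$ roots of unity of order $2^k$. For $2\le k\le k_0$, their terms in the upper bound \eqref{mzero}, together with $|n|\,|I(h_k)|$, add up to at most $2^{k-1}$, by \eqref{small}. If $k_0=s$, this gives $|n|W_s\le n$.

If $k_0<s$, the roots of unity outside $\mu_{2^{k_0}}$ contribute zero to \eqref{mzero}. So $|n|W_{k_0}\le2^{k_0}$, and $|n|W_s\le2^{s-k_0}|n|W_{k_0}\le2^s\le n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $E$ be split or a field. For an irreducible principal series, equality follows from Proposition \ref{ps} and Theorem \ref{formula}(1).

Let $\pi$ be a constituent of a reducible principal series, and let $\pi'$ be another constituent. If $E$ is a field, the restriction to $\tilde E^\times$ is semisimple. So Proposition \ref{ps} gives the inequality, and it is strict for any $\sigma$ occurring in $\pi'$. If $E$ is split, note that $\wh(\pi')>0$. Otherwise $U$, and hence $\widetilde{\SL}_2(F)$, would act trivially on the genuine representation $\pi'$. So $\wh(\pi)<nb$, and Theorem \ref{formula}(1) gives strict inequality.

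Finally let $\pi$ be supercuspidal, so that $m_0(\pi)<n/|n|$ by \eqref{mzero}. If $E$ is split, Theorem \ref{formula}(1) gives strict inequality. If $E$ is a field, the inequality is Proposition \ref{ds}. Equality for all $\sigma$ would give $\mathcal D(\phi)=\frac n{|n|}\phi(1)$, which contradicts \eqref{dist}.

The last assertion of the theorem follows from Lemma \ref{center}.
\end{proof}

\end{document}
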